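\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof that Hitchin Coordinates are Geodesic\\
for the Pressure Metric at the Fuchsian Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dai: in Hitchin's coordinates on the
$\mathrm{PSL}(3,\mathbb{R})$ Hitchin component, all first derivatives of the
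pressure metric vanish at the Fuchsian point.

Quadratic and cubic differentials generate a
$\mathrm{PSL}(2,\mathbb{R})$-invariant space of functions on the unit tangent
bundle. Because $2+2>3$, the product of two functions in this space is
orthogonal to the space. This forces first variations of the reparametrization
functions to lie in the space, and second variations to be orthogonal to it.
No variation has to be computed, and all directions are treated at once.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical theorem of Ahlfors \cite{Ahlfors} says that the Weil--Petersson
metric has vanishing first derivatives at the center of a Bers chart. The same
holds in Wolf's coordinates, which come from harmonic maps \cite{Wolf}.

Both the metric and the coordinates have analogues in higher rank. Let $S$ be a
closed oriented surface of genus at least $2$, and let $\mathcal{H}_n(S)$ be its
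Hitchin component for $\mathrm{PSL}(n,\mathbb{R})$. It contains the
Teichm\"uller space $\mathcal{T}(S)$ as the Fuchsian locus. Given a complex
structure $X$ on $S$, Hitchin \cite{Hitchin92} parametrized $\mathcal{H}_n(S)$ by
holomorphic differentials on $X$. Bridgeman, Canary, Labourie and Sambarino
\cite{BCLS} constructed the pressure metric on $\mathcal{H}_n(S)$, which extends
a multiple of the Weil--Petersson metric. Labourie and Wentworth \cite{LW}
evaluated it at Fuchsian points. For $n=3$, Dai went one order further.

\begin{thm}[Dai \cite{Dai}]\label{thm:main}
Let $\sigma\in\mathcal{T}(S)\subset\mathcal{H}_3(S)$, with underlying Riemann
surface $X$. Identify $\mathcal{H}_3(S)$ with
$Q=H^0(X,K^2)\oplus H^0(X,K^3)$ by the Hitchin parametrization. Then linear
coordinates on $Q$ are geodesic at $\sigma$ for the pressure metric.
\end{thm}

In other words, for any real basis of $Q$, the components of the metric satisfy
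$\partial_k g_{ij}(\sigma)=0$ for all $i,j,k$.

The proof in \cite{Dai} first derives a formula for the third derivative of the
pressure by symbolic dynamics. It then separates the derivatives
$\partial_kg_{ij}$ into six types. For four of them it computes second
variations of reparametrization functions, by solving boundary value problems
along closed geodesics and analyzing the varied Hitchin system entry by entry.
The resulting integrals are shown to vanish by recursions among Taylor
coefficients. Our purpose is to replace these computations by three
observations.

\begin{itemize}
\item Let $W_1\subset L^2(UX)$ be the closed $\mathrm{PSL}(2,\mathbb{R})$-invariant
subspace generated by the quadratic and cubic differentials and their
conjugates. Counting Fourier modes shows that $W_1\cdot W_1\perp W_1$.

\item Written on $UX$, Hitchin's equation and the equation for the top eigenline
of the holonomy have constant coefficients. Their linearizations are injective
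and commute with the projection onto $W_1$. It follows that reparametrization
functions have first variation in $W_1$, second variation orthogonal to $W_1$,
and third variation of mean zero.

\item The only remaining term in $\partial_kg_{ij}(\sigma)$ is a third derivative
of the pressure. The simple root entropy is identically $1$ by a theorem of
Potrie and Sambarino \cite{PS}, and differentiating this identity three times
shows that the term vanishes.
\end{itemize}

Several ingredients come from earlier work. The expansion of a holomorphic
differential on the Poincar\'e disk, averaged over rotations, is used in
\cite{LW} and \cite{Dai}. The final differentiation of the metric follows
\cite[Section 4]{Dai}, where the contragredient involution also appears. Our mode
count is an elementary form of the known decomposition of a tensor product of
holomorphic discrete series \cite{Repka}. The operators $\eta_\pm$ are those of
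Guillemin and Kazhdan \cite{GK}. Obtaining an invariant line as a graph is a
standard device of hyperbolic dynamics \cite{HPS}, and the constancy of the
simple root entropy has been used to study pressure forms in \cite{BCLS2}.

We use no result of \cite{Dai} or \cite{LW}, and we do not need Ahlfors' theorem.
Apart from the standard facts in Section~\ref{sec:background}, the one outside
input is the theorem of Potrie and Sambarino. The proof in \cite{Dai} also
depends on it, through the entropy rigidity that is deduced from it in \cite{PS}.

\paragraph{Structure of the article.}
Section~\ref{sec:background} states the results that we quote.
Section~\ref{sec:disk} proves the orthogonality relation, and
Section~\ref{sec:variation} applies it to reparametrization functions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Background and notation}\label{sec:background}

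In this section we fix notation and recall the two constructions that enter
Theorem~\ref{thm:main}. Throughout, $\sigma$ is the hyperbolic metric on $X$,
$UX$ is its unit tangent bundle, $\Phi_t$ is the geodesic flow, and $m$ is the
Liouville probability measure.

\subsection{Higgs bundles and the Hitchin parametrization}

For $q=(q_2,q_3)\in Q$, consider the Higgs bundle
\[
E=K\oplus\mathcal{O}\oplus K^{-1},\qquad
\Psi_q=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix}.
\]
By \cite{Hitchin87,Hitchin92,Simpson}, there is a unique Hermitian metric
$H=H_q$ of determinant one whose Chern connection $\nabla^H$ satisfies Hitchin's
equation
\[
F_{\nabla^H}+[\Psi_q,\Psi_q^{*H}]=0,
\]
and $H_q$ depends smoothly on $q$ in the $C^\infty$ topology. The connection
$D_q=\nabla^H+\Psi_q+\Psi_q^{*H}$ is flat. Its holonomy
$\rho_q$ is a Hitchin representation, and $q\mapsto\rho_q$ is the Hitchin
parametrization. The origin corresponds to $\sigma$, and
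$H_0=\diag(2/\sigma,1,\sigma/2)$ in a local frame $(dz,1,\partial_z)$ with
$\sigma=\sigma(z)|dz|^2$.

For a closed orbit $\gamma$ of $\Phi_t$, let
$\lambda_1(\gamma,q)\ge\lambda_2(\gamma,q)\ge\lambda_3(\gamma,q)$ be the moduli of
the eigenvalues of $D_q$-parallel transport around $\gamma$. Their product is $1$.

Put $\tau(q_2,q_3)=(q_2,-q_3)$. The flat bundle dual to $D_q$ corresponds to the
Higgs bundle $(E^*,-\Psi_q^{t})$. The antidiagonal matrix with entries $1,-1,1$
identifies this Higgs bundle with $(E,\Psi_{\tau q})$. Hence
\begin{equation}\label{eq:dual}
\lambda_1(\gamma,\tau q)=\lambda_3(\gamma,q)^{-1}.
\end{equation}
In particular, the opposite convention for holonomy changes the coordinates only
by the linear map $\tau$, and does not affect Theorem~\ref{thm:main}.

\subsection{Thermodynamic formalism}

The \emph{periods} of a function on $UX$ are its integrals over the closed
orbits. Let $\bP$ be the topological pressure for $\Phi_t$, viewed as a function
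on the Banach space of real $\frac12$-H\"older functions. We use the following
standard facts \cite{BR,Ruelle,PP}; see also \cite[Section 3]{BCLS} and
\cite[Section 2]{BCS}.

\begin{enumerate}
\item[(P1)] $\bP$ is real analytic, and $\bP(F)$ depends only on the periods of $F$.
\item[(P2)] Let $m_F$ be the equilibrium state of $F$, and write
$a^\circ=a-\int a\dd m_F$. Then $D\bP_F(a)=\int a\dd m_F$ and
\[
D^2\bP_F(a,b)=\lim_{T\to\infty}\frac1T\int_{UX}
\Big(\int_0^Ta^\circ\circ\Phi_t\dd t\Big)
\Big(\int_0^Tb^\circ\circ\Phi_t\dd t\Big)\dd m_F .
\]
\item[(P3)] If $f>0$, the unique solution $h$ of $\bP(-hf)=0$ is the entropy of
$f$, that is, the exponential growth rate in $T$ of the number of closed orbits
with $f$-period at most $T$.
\item[(P4)] $\bP(-1)=0$, and the equilibrium state of $-1$ is $m$.
\end{enumerate}

\subsection{The pressure metric}

A \emph{reparametrization function} for $\rho_q$ is a positive H\"older function
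$f_q$ on $UX$ with periods $\log\lambda_1(\gamma,q)$. Let $q\mapsto f_q$ be a smooth
family of such functions, let $h(q)$ be the entropy of $f_q$, and put
$F_q=-h(q)f_q$. The function $h$ is smooth, by (P1)--(P3) and the implicit
function theorem. For $v\in Q$, the pressure metric of \cite{BCLS} is
\begin{equation}\label{eq:metric}
g_q(v,v)=-\frac{\mathrm{Var}(\partial_vF_q,m_{F_q})}{\int F_q\dd m_{F_q}}
=-\frac{D^2\bP_{F_q}(\partial_vF_q,\partial_vF_q)}{D\bP_{F_q}(F_q)} .
\end{equation}
By (P1), this does not depend on the choice of the family $f_q$.

\begin{thm}[Potrie--Sambarino {\cite[Theorem B]{PS}}]\label{thm:PS}
For every $q\in Q$,
\[
\lim_{T\to\infty}\frac1T\log\#\Big\{\gamma:\
\log\frac{\lambda_1(\gamma,q)}{\lambda_2(\gamma,q)}\le T\Big\}=1 .
\]
\end{thm}

\section{Holomorphic differentials on the Poincar\'e disk}\label{sec:disk}

This section contains the cancellation on which the whole proof rests.

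Write $UX=\Gamma\backslash G$ with $G=\mathrm{PSL}(2,\mathbb{R})$. The right action
of $G$ preserves $m$, and it includes both the geodesic flow and the rotations
$x\mapsto e^{i\theta}x$. We regard a holomorphic differential $q$ of degree $k$ as
the function $q(x)=q(x,\dots,x)$ on $UX$, so that
$q(e^{i\theta}x)=e^{ik\theta}q(x)$.

Let $V$ be the complex linear span of the functions $x\mapsto q(x\sg)$, where
$\sg\in G$ and $q$ is a holomorphic differential of degree $2$ or $3$. Let $\bar V$
be its complex conjugate. In $L^2(UX,m)$, define
\[
W_0=\{\text{constants}\},\qquad W_1=\text{the closure of }V+\bar V,\qquad
W_2=W_1^{\perp},\qquad W_3=W_0^{\perp}.
\]
Each $W_j$ is closed, and is invariant under $G$ and under complex conjugation.

\begin{prop}\label{prop:product}
We have $W_0\perp W_1$. If $a\in W_i$ and $b\in W_j$ are continuous and
$i+j\le3$, then $ab\in W_{i+j}$.
\end{prop}

Say that a smooth function $a$ \emph{has modes $\ge n$} if, for each $x$, the
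Fourier series of $\theta\mapsto a(e^{i\theta}x)$ contains only terms
$e^{il\theta}$ with $l\ge n$. Such lower bounds add when functions are multiplied.
Since $m$ is rotation invariant, a function with modes $\ge1$ has mean zero.

\begin{lem}\label{lem:modes}
Every element of $V$ has modes $\ge2$.
\end{lem}

\begin{proof}
Fix $x\in UX$, $\sg\in G$, and $q$ of degree $k\in\{2,3\}$. Lift $x$ to a vector
at the origin of the Poincar\'e disk, and lift $q$ to $\sum_{n\ge0}c_nz^n\,dz^k$.
Suppose that $x\sg$ is based at $z_0$, and put $\xi=dz(x\sg)$. The isometry
$z\mapsto e^{i\theta}z$ takes $x$ to $e^{i\theta}x$. Isometries commute with the
right action, so it takes $x\sg$ to $(e^{i\theta}x)\sg$. Therefore
\[
q\big((e^{i\theta}x)\sg\big)=\sum_{n\ge0}c_n\,z_0^n\,\xi^k\,e^{i(n+k)\theta}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
By Lemma~\ref{lem:modes}, elements of $V$ have mean zero, so $W_0\perp W_1$. For the
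products, the cases $i=0$ and $j=0$ are trivial. The case $\{i,j\}=\{1,2\}$ holds
by the definition of $W_2$, since $W_1$ is invariant under conjugation. It remains
to treat $i=j=1$.

Let $a,b,c\in V$. Then $abc$ has modes $\ge6$, so $\int abc\dd m=0$. If $q$ has
degree $k\le3$, then $ab\bar q$ has modes $\ge2+2-k\ge1$, so
$\int ab\bar q\dd m=0$. Since $G$ preserves $V$ and $m$, this remains true when $q$
is replaced by a translate. Hence $\int ab\bar c\dd m=0$. Permuting and
conjugating, we find
\[
\int_{UX} abc\dd m=0\qquad\text{for all }a,b,c\in V+\bar V .
\]
For fixed $c$, the integral is continuous in $(a,b)\in L^2\times L^2$, so it
vanishes for all $a,b\in W_1$. If $a$ and $b$ are also continuous, then
$ab\in L^2$ is orthogonal to $V+\bar V$, and thus lies in $W_2$.
\end{proof}

We will apply the proposition to Taylor coefficients. By a \emph{family} we mean
a smooth map $q\mapsto a_q$ from a neighborhood of $0\in Q$ to the continuous
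functions on $UX$. Given $v\in Q$, we write $a_{[j]}$ for the coefficient of $s^j$
in the Taylor expansion of $s\mapsto a_{sv}$ at $s=0$.

\begin{defn}
A family is \emph{graded} if $a_{[j]}\in W_j$ for $j=0,1,2,3$ and for every
$v\in Q$. For vectors and matrices, these conditions are imposed on each entry.
\end{defn}

For example, $q_2$, $q_3$, $\bar q_2$ and $\bar q_3$ are graded. Linear combinations
and real parts of graded families are graded.

\begin{cor}\label{cor:series}
Let $y,z$ be finite tuples of families that vanish at $q=0$, with $z$ graded. Let
$N(y,z)$ be a convergent power series with constant coefficients.
\begin{enumerate}
\item[(i)] The family $N(0,z)$ is graded.
\item[(ii)] Suppose that $\partial_yN(0,0)=0$ and $1\le j\le3$. If
$y_{[i]}\in W_i$ for all $i<j$, then $N(y,z)_{[j]}\in W_j$.
\end{enumerate}
\end{cor}

\begin{proof}
For $j\ge1$, the coefficient $N(y,z)_{[j]}$ is a linear combination of products of
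Taylor coefficients of $y$ and $z$, whose orders are positive and add up to $j$.
If $\partial_yN(0,0)=0$, then $y_{[j]}$ does not occur. Proposition~\ref{prop:product}
now gives (ii), and (i) is the case $y=0$.
\end{proof}

\section{Variation of reparametrization functions}\label{sec:variation}

The goal of this section is the following statement.

\begin{prop}\label{prop:f}
For $q$ near $0$ there are reparametrization functions $f_q$, depending smoothly
on $q$ in the $\frac12$-H\"older norm, such that $f_0=1$ and the family $f_q$ is
graded.
\end{prop}

We first show that the flat connection is graded, and then construct $f_q$ from it.

\subsection{Hitchin's equation on the unit tangent bundle}

For $x\in UX$, let $\omega_x$ be the $(1,0)$-covector with $\omega_x(x)=1$. Then
$(\omega_x/\sqrt2,\,1,\,\sqrt2\,\omega_x^{-1})$ is an $H_0$-unitary frame of $E$ at
the base point of $x$. Using this frame, and evaluating $(1,0)$-forms on $x$, we
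turn sections of $\End E$ and of $K\otimes\End E$ into matrix-valued functions on
$UX$. The Higgs field becomes
\[
\psi_q=\begin{pmatrix}
0&\sqrt2\,q_2&2q_3\\ 1/\sqrt2&0&\sqrt2\,q_2\\ 0&1/\sqrt2&0
\end{pmatrix}.
\]
Note that $\psi_0$ is a constant matrix.

Let $Z$ and $Z^\perp$ be the vector fields on $UX$ whose values at $x$ are the
horizontal lifts of $x$ and $ix$. They generate one-parameter subgroups of $G$, and
$Z$ generates $\Phi_t$. Put $\eta_\pm=\frac12(Z\mp iZ^\perp)$. The formal adjoint of
$\eta_+$ is $-\eta_-$. The connection $\nabla=\nabla^{H_0}$ is induced by the
Levi-Civita connection of $\sigma$, so our frame is parallel along horizontal
curves. Consequently $\nabla^{1,0}$ and $\nabla^{0,1}$ become $\eta_+$ and $\eta_-$,
applied to each entry.

Write $H_q=H_0(\cdot,e^{u}\cdot)$, where $u=u_q$ is traceless and Hermitian, and
$u_0=0$. The Chern connection of $H_q$ is $\nabla+e^{-u}\nabla^{1,0}e^u$, with
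curvature $F_\nabla+\bar\partial(e^{-u}\nabla^{1,0}e^u)$. The $H_q$-adjoint of
$\Psi_q$ is $e^{-u}\Psi_q^*e^u$, and $F_\nabla=-[\Psi_0,\Psi_0^*]$. Taking the
coefficient of $\omega_x\wedge\bar\omega_x$ in Hitchin's equation gives
\begin{equation}\label{eq:hitchin}
\eta_-\big(e^{-u}\eta_+e^{u}\big)=[\psi_q,\,e^{-u}\psi_q^*e^{u}]-[\psi_0,\psi_0^*].
\end{equation}
Along the geodesic $\Phi_t(x)$, the $D_q$-parallel sections are the solutions of
\begin{equation}\label{eq:transport}
\dot\zeta=-A_q(\Phi_t(x))\,\zeta,\qquad
A_q=e^{-u}\eta_+e^{u}+\psi_q+e^{-u}\psi_q^*e^{u}.
\end{equation}

\begin{lem}\label{lem:A}
The families $u_q$ and $A_q$ are graded.
\end{lem}

\begin{proof}
Collect the terms of \eqref{eq:hitchin} that are linear in $u$ and free of $q$. The
equation becomes
\[
Lu=N(y,z),\qquad\text{where}\quad Lu=\eta_-\eta_+u-[\psi_0,[\psi_0^*,u]] .
\]
Here $y$ lists the entries of $u$, $\eta_\pm u$ and $\eta_-\eta_+u$, while
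$z=(q_2,q_3,\bar q_2,\bar q_3)$. The power series $N$ has constant coefficients,
and $\partial_yN(0,0)=0$.

The operator $L$ is injective on smooth traceless Hermitian matrix functions.
Indeed,
\[
-\int_{UX}\Tr\big((LB)B^*\big)\dd m
=\|\eta_+B\|_{L^2}^2+\|[\psi_0^*,B]\|_{L^2}^2 .
\]
So if $LB=0$, then $B$ commutes with $\psi_0^*$, and, being Hermitian, also with
$\psi_0$. A matrix that commutes with both is scalar. As $\Tr B=0$, we get $B=0$.

Let $\Pi_j$ be the orthogonal projection onto $W_j^\perp$, applied to each entry.
It commutes with complex conjugation, so it preserves traceless Hermitian
matrices. It also commutes with $G$. The smooth functions on $UX$ are exactly the
smooth vectors of $L^2(\Gamma\backslash G)$, so $\Pi_j$ preserves them and commutes
with $\eta_\pm$ and with $L$. In particular, $\eta_\pm$ preserve the smooth
elements of $W_j$.

We now argue by induction, starting from $u_{[0]}=0$. Suppose that $1\le j\le3$ and
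that $u_{[i]}\in W_i$ for $i<j$. Then $y_{[i]}\in W_i$ for $i<j$, and
Corollary~\ref{cor:series}(ii) gives $Lu_{[j]}\in W_j$. Thus
$L\Pi_ju_{[j]}=\Pi_jLu_{[j]}=0$. By injectivity $\Pi_ju_{[j]}=0$, which means that
$u_{[j]}\in W_j$.

Hence $u$ and $\eta_+u$ are graded. So is $A_q$, by Corollary~\ref{cor:series}(i).
\end{proof}

\subsection{The top eigenline}

\begin{proof}[Proof of Proposition~\ref{prop:f}]
The constant matrix $A_0=\psi_0+\psi_0^*$ has eigenvalues $-1,0,1$. After a
constant change of basis we may write, in blocks of sizes $1$ and $2$,
\[
-A_q=\begin{pmatrix}1+a&b\\ c&\diag(0,-1)+d\end{pmatrix}.
\]
By Lemma~\ref{lem:A}, the families $a,b,c,d$ are graded. They vanish at $q=0$.

We look for $w:UX\to\mathbb{C}^2$ such that the line spanned by $(1,w)$ is parallel
along geodesics. With $\Lambda=\diag(1,2)$, this is the Riccati equation
\begin{equation}\label{eq:riccati}
(Z+\Lambda)w=c+dw-aw-(bw)w .
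\end{equation}
The operator $Z+\Lambda$ has the right inverse
\[
Ry=\int_0^\infty e^{-t\Lambda}\,(y\circ\Phi_{-t})\dd t .
\]
Since $\Phi_{-t}$ is $Ce^{t}$-Lipschitz, $R$ is bounded in the $\frac12$-H\"older
norm. It preserves each $W_j$, because $W_j$ is closed and flow invariant.
Consider the equation
\[
w=R\big(c+dw-aw-(bw)w\big)
\]
in the space of $\frac12$-H\"older maps. At $(q,w)=(0,0)$, the right side and its
derivative in $w$ vanish. The implicit function theorem therefore gives a smooth
family of solutions $w_q$ with $w_0=0$, and these solve \eqref{eq:riccati}. By
Corollary~\ref{cor:series}(ii) and induction on $j$, we have $w_{[j]}\in W_j$ for
$j\le3$. Hence
\[
f_q=1+\operatorname{Re}(a+bw)
\]
is a smooth graded family of $\frac12$-H\"older functions, with $f_0=1$.

It remains to identify the periods of $f_q$. Substitute
$\zeta=(\zeta_1,\,\zeta_1w+\zeta')$ in \eqref{eq:transport}. By \eqref{eq:riccati},
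the system becomes triangular:
\[
\dot\zeta_1=(1+a+bw)\,\zeta_1+b\,\zeta',\qquad
\dot\zeta'=\big(\diag(0,-1)+d-wb\big)\,\zeta' .
\]
For small $q$ we have $f_q>\frac12$ and $\|d-wb\|<\frac12$ on all of $UX$. Let
$\gamma$ be any closed orbit, of length $\ell$. The first diagonal block
contributes an eigenvalue of the holonomy with modulus
$\exp\int_\gamma f_q>e^{\ell/2}$. In the second block
$|\zeta'(t)|\le e^{t/2}|\zeta'(0)|$ for $t\ge0$, so the other two eigenvalues have
modulus at most $e^{\ell/2}$. Therefore
$\int_\gamma f_q=\log\lambda_1(\gamma,q)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $f_q$ be the family given by Proposition~\ref{prop:f}. In this section,
derivatives in $q$ are taken at $q=0$, and derivatives of $\bP$ are taken at the
constant function $-1$. Since $f_q$ is graded, polarization gives
\begin{equation}\label{eq:df}
\partial_vf\in W_1,\qquad \partial_v\partial_{v'}f\in W_2\qquad(v,v'\in Q).
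\end{equation}
Recall from Proposition~\ref{prop:product} that $W_0\subset W_2$ and
$W_1\subset W_3$.

\subsection{Derivatives of the pressure}

\begin{lem}\label{lem:P12}
Let $a\in W_1$, $b\in W_2$ and $c\in W_3$ be real $\frac12$-H\"older functions.
Then $D\bP(c)=0$ and $D^2\bP(a,b)=0$.
\end{lem}

\begin{proof}
We apply (P2), with $m_F=m$ by (P4). The first claim is the definition of $W_3$.
For the second, $a^\circ=a\in W_1$ and $b^\circ\in W_2$. Both spaces are flow
invariant, so the two time integrals in (P2) are orthogonal for every $T$.
\end{proof}

\begin{lem}\label{lem:P3}
For all $v,v',v''\in Q$, we have
$D^3\bP(\partial_vf,\partial_{v'}f,\partial_{v''}f)=0$.
\end{lem}

\begin{proof}
The family $r_q=2f_q-f_{\tau q}$ is graded and $r_0=1$, so $r_q>0$ for small $q$.
By \eqref{eq:dual}, its periods are
$2\log\lambda_1+\log\lambda_3=\log(\lambda_1/\lambda_2)$. Theorem~\ref{thm:PS} and
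(P3) give $\bP(-r_q)=0$ for all small $q$.

Put $q=sv$ and differentiate this identity three times at $s=0$:
\[
-D^3\bP(r',r',r')+3D^2\bP(r',r'')-D\bP(r''')=0 .
\]
Here $r'\in W_1$, $r''\in W_2$ and $r'''\in W_3$. The last two terms vanish by
Lemma~\ref{lem:P12}, and so $D^3\bP(r',r',r')=0$.

Now $r'=\partial_{2v-\tau v}f$, and the map $2-\tau:(v_2,v_3)\mapsto(v_2,3v_3)$ is
onto. Thus the cubic form $v\mapsto D^3\bP(\partial_vf,\partial_vf,\partial_vf)$
vanishes on $Q$, and the lemma follows by polarization.
\end{proof}

\subsection{First derivatives of the pressure metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By polarization, it is enough to show that $\partial_{v'}\big(g_q(v,v)\big)=0$ at
$q=0$ for all $v,v'\in Q$.

We have $h(0)=1$ and $F_0=-1$. Differentiating $\bP(-h(q)f_q)=0$ gives
$\partial_vh=-\int\partial_vf\dd m=0$. Together with \eqref{eq:df}, this yields
\[
\partial_vF=-\partial_vf\in W_1,\qquad
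\partial_v\partial_{v'}F=-\partial_v\partial_{v'}h-\partial_v\partial_{v'}f\in W_2 .
\]
In the direction $v'$, the numerator in \eqref{eq:metric} has derivative
\[
D^3\bP(\partial_{v'}F,\partial_vF,\partial_vF)
+2D^2\bP(\partial_vF,\partial_v\partial_{v'}F),
\]
and the denominator, whose value at $q=0$ is $-1$, has derivative
\[
D^2\bP(\partial_{v'}F,-1)+D\bP(\partial_{v'}F).
\]
The first of these four terms vanishes by Lemma~\ref{lem:P3}, and the other three
vanish by Lemma~\ref{lem:P12}.
\end{proof}

\begin{rem}
Dai conjectures in \cite{Dai} that the theorem holds in $\mathcal{H}_n(S)$ for all
$n$. Our argument does not address this. Proposition~\ref{prop:product} uses the
inequality $2+2>3$, and it fails once quartic differentials are included, because
the square of a quadratic differential is one.
\end{rem}

\end{document}
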